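\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title[All limits of the $n$-th eigenvalue]{Discrete Sturm--Liouville problems: all limits of the $n$-th eigenvalue, without non-degeneracy assumptions}
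\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularity of the $n$-th eigenvalue of self-adjoint discrete Sturm--Liouville problems in any dimension, when the equation and the boundary condition vary separately or together. For a fixed boundary condition this removes the non-degeneracy assumption of Ren and Zhu, and we find the exact singular set and all jumps that occur. The divergent eigenvalues are computed up to an error $O(1/|\ld|)$, and this order is optimal. We also treat the whole closure of the space of problems, where the weights and the inverse leading coefficients may be singular. At every point of the closure, the set of all limits of the ordered spectrum is exactly the set defined by a system of interlacing inequalities. Problems of Atkinson type lie in this closure, and the results apply to them.
\end{abstract}

\keywords{Discrete Sturm--Liouville problem; $n$-th eigenvalue; singularity; inertia; interlacing; Atkinson type}
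\subjclass[2020]{39A12, 34B24, 39A70, 15A22}
\maketitle

\section{Introduction}

Place $N$ beads of masses $m_1,\dots,m_N$ on a light string under unit tension, and let $l_i$ be the length of the piece that follows the $i$-th bead. The amplitudes of a normal mode of frequency $\sqrt\ld$ satisfy
\[
-\nabla(l_i^{-1}\Delta y_i)=\ld m_iy_i,\qquad 1\le i\le N,
\]
where $\Delta y_i=y_{i+1}-y_i$ and $\nabla y_i=y_i-y_{i-1}$; see \cite{At}. As the data vary, a mode can be lost in three ways: the end conditions may come to constrain the outer beads, two beads may merge, or a mass may vanish. An eigenvalue then leaves every bounded set. For general self-adjoint data it can leave through $-\infty$, and all the other eigenvalues are renumbered.

We study this phenomenon for the $d$-dimensional problem
\begin{gather}
-\nabla(P_i\Delta y_i)+Q_iy_i=\ld W_iy_i,\qquad 1\le i\le N,\label{eq}\\
A\begin{pmatrix}-y_0\\y_N\end{pmatrix}+B\begin{pmatrix}P_0\Delta y_0\\P_N\Delta y_N\end{pmatrix}=0.\label{bc}
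\end{gather}
Here $d\ge1$, $N\ge2$, the coefficients are Hermitian $d\times d$ matrices, $P_0,\dots,P_N$ are invertible, and $W_i>0$. The $2d\times2d$ matrices $A=(A_1,A_2)$ and $B=(B_1,B_2)$, split into blocks of $d$ columns, satisfy
\begin{equation}\label{sa}
\rank(A,B)=2d,\qquad AB^*=BA^*.
\end{equation}
Let $\cX$ be the space of these problems. Each has finitely many eigenvalues $\ld_1\le\ld_2\le\cdots$, all real \cite{SC}. A problem is called a \emph{singular point} of a family if some $\ld_n$, restricted to the family, is discontinuous there.

For differential equations the singular points were found by Everitt, M\"oller and Zettl \cite{EMZ} and by Kong, Wu and Zettl \cite{KWZ} when $d=1$. Hu, Liu, Wu and Zhu \cite{HLWZ} treated $d\ge2$, and in \cite{HLWZ2} identified the jump number with a Maslov index. The discrete case with $d=1$ was settled on all of $\cX$ by Zhu and Shi \cite{ZS}. The closest work to ours is that of Ren and Zhu \cite{RZ}, who allow any $d$. They describe the jumps for a fixed equation with $P_0>0$ \cite[Theorem 4.4]{RZ}, and for a fixed boundary condition satisfying a non-degeneracy assumption \cite[Theorem 4.9]{RZ}. The latter forces $\det(A_1,B_2)\ne0$. The journal version \cite{RZ2} also assumes non-degeneracy; our statement numbers refer to \cite{RZ}.

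Our first aim is a complete answer on $\cX$. We show that the numbers $m^-$ and $m^+$ of eigenvalues tending to $-\infty$ and $+\infty$ are the increments of the negative and positive indices of one Hermitian $2d\times2d$ matrix, however the problem varies (Theorems \ref{T:jump} and \ref{T:bc}). For an arbitrary fixed boundary condition one may use the matrix
\[
AB^*+A_1P_0^{-1}A_1^*,
\]
and the pair $(m^-,m^+)$ occurs if and only if
\[
m^-+m^+\le\rank(A_1,B_1,B_2)-\rank(A_1P_0^{-1}+B_1,B_2)
\]
(Theorem \ref{T:eq}). Theorems \ref{T:rate} and \ref{T:fine} give the divergent eigenvalues up to $O(1)$ and $O(1/|\ld|)$, respectively.

Merging beads and vanishing masses are not points of $\cX$. They belong to its closure $\overline\cX$, where $P_j^{-1}$ is any Hermitian matrix and $W_i\ge0$. Our second aim is to describe the singularity at every $p\in\overline\cX$. Such a problem may have $s>0$ independent solutions for every $\ld$, and the eigenvalues of nearby problems then need not converge after any renumbering. Our main result, Theorem \ref{T:main}, states that along each of finitely many areas of $\cX$ the possible limits $(\mu_n)$ of the ordered spectrum are \emph{exactly} the non-decreasing sequences with
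\[
\ld_{n-m}(p)\le\mu_n\le\ld_{n-m+s}(p),
\]
where the shift $m$ is explicit. For $s=0$ this is the jump formula.

The proofs in \cite{RZ,ZS} follow monotone eigenvalue branches and use the connectedness of the areas. We use instead a coordinate system in which the problem is a Hermitian pencil depending affinely on the coordinates, and count eigenvalues by inertia. This way of counting is classical; see \cite{NN} for pencils, \cite{DK,ES} for the related oscillation theorems, and \cite{HLWZ2} for a variational treatment of jumps in the continuous case. The main difficulty is to realize every interlacing sequence. For bordered Hermitian matrices this is the theorem of Fan and Pall \cite{FP}, and we borrow their reduction to one step at a time. Here, however, only the coefficients and the boundary condition may be perturbed, and the perturbed problem must lie in a prescribed area. We overcome this by using uniqueness for the initial value problem to build the border out of local perturbations.

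Section 2 introduces the spaces and the coordinates. Section 3 contains the counting formula and the bordering construction. The results on singularity and on rates are proved in Section 4 and applied to the Atkinson type in Section 5. Section 6 gives comparisons and examples.

\medskip
\noindent\textbf{Notation.}
$\Herm(n)$ is the space of Hermitian $n\times n$ matrices. For $T\in\Herm(n)$, the numbers of positive, negative and zero eigenvalues are $r^+(T)$, $r^-(T)$ and $r^0(T)$, and $T^\dagger$ is the Moore--Penrose inverse. We use freely that $r^\pm$ are invariant under congruence and lower semicontinuous. Limits of eigenvalues are taken in $\overline\R=[-\infty,+\infty]$. Column vectors are often written as lists of blocks.

\section{Space of self-adjoint discrete Sturm--Liouville problems and its closure}

With $R_j=P_j^{-1}$ and $x_j=P_j\Delta y_j$, the problem \eqref{eq}--\eqref{bc} reads
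\begin{equation}\label{sys}
\begin{gathered}
\Delta y_j=R_jx_j\quad(0\le j\le N),\qquad
-\nabla x_i+Q_iy_i=\ld W_iy_i\quad(1\le i\le N),\\
A\begin{pmatrix}-y_0\\y_N\end{pmatrix}+B\begin{pmatrix}x_0\\x_N\end{pmatrix}=0.
\end{gathered}
\end{equation}
Let $\Omega_N$ be the set of $\omega=(\{R_j\},\{Q_i\},\{W_i\})\in\Herm(d)^{3N+1}$ with all $R_j$ invertible and all $W_i>0$. Its closure $\overline\Omega_N$ is defined by the conditions $W_i\ge0$ alone, and \eqref{sys} makes sense there. Let $\cB$ be the set of pairs \eqref{sa} modulo left multiplication by invertible matrices, with the quotient topology. Its elements are written $\mathbf A=[A\,|\,B]$. These are the topologies of \cite{RZ}. Put
\[
\cX=\Omega_N\times\cB,\qquad\overline\cX=\overline\Omega_N\times\cB.
\]
For $p=(\omega,\mathbf A)\in\overline\cX$ define
\begin{equation}\label{DG}
D=(A_1R_0+B_1,B_2),\qquad G=AD^*=AB^*+A_1R_0A_1^*.
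\end{equation}
Then $G$ is Hermitian and $\rank(A,D)=2d$. For $c\in\R$ let
\begin{equation}\label{S}
\cU_c=\{p\in\overline\cX:\det(A+cD)\ne0\},\qquad S(p)=(A+cD)^{-1}D.
\end{equation}
Neither depends on the representative $(A,B)$.

\begin{lemma}\label{L:chart}
The open sets $\cU_c$ cover $\overline\cX$, and $p\mapsto(\omega,S(p))$ is a homeomorphism of $\cU_c$ onto $\overline\Omega_N\times\Herm(2d)$.
\end{lemma}

\begin{proof}
Since $(A+iD)(A+iD)^*=AA^*+DD^*>0$, the polynomial $c\mapsto\det(A+cD)$ is not zero. The matrix $S$ is Hermitian because $D(A+cD)^*=(A+cD)D^*$. The inverse map is given by $A=I-cS$, $B=S-A\diag(R_0,0)$, and this pair satisfies \eqref{sa}.
\end{proof}

In what follows, $c$ is fixed so that the problem under study lies in $\cU_c$.

\section{Properties of eigenvalues}

\subsection{The number and multiplicity of eigenvalues}
Let $y=(y_1,\dots,y_N)\in\C^{Nd}$, $\xi=(\xi_0,\dots,\xi_N)\in\C^{(N+1)d}$ and $L=(2N+1)d$. For $p\in\cU_c$ put
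\begin{gather*}
\partial y=(y_1,\,y_2-y_1,\dots,\,y_N-y_{N-1},\,-y_N),\\
W=\diag(W_1,\dots,W_N),\qquad \cQ=\diag(Q_1-cI,Q_2,\dots,Q_{N-1},Q_N-cI).
\end{gather*}
Let $\cR=\cR(p)$ be the Hermitian matrix acting as $R_j$ on $\xi_j$ for $1\le j\le N-1$, and as $S$ on $(\xi_0,\xi_N)$. Define the $L\times L$ pencil
\begin{equation}\label{pencil}
\cL_p(\ld)=\cH-\ld\cW=\begin{pmatrix}\cQ&\partial^*\\\partial&-\cR\end{pmatrix}-\ld\begin{pmatrix}W&0\\0&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L:pencil}
The substitution $\xi_0=x_0+cy_1$, $\xi_N=x_N-cy_N$, $\xi_j=x_j$ $(0<j<N)$ identifies the solutions of \eqref{sys} with $\ker\cL_p(\ld)$. For each $1\le i\le N$, the map $(y,\xi)\mapsto(y_i,\xi_i)$ is injective on this kernel.
\end{lemma}

\begin{proof}
The equations with $j=0$ and $j=N$ only define $y_0=y_1-R_0x_0$ and $y_{N+1}$. The boundary condition becomes $A(-y_1,y_N)+D(x_0,x_N)=0$, that is, $(y_1,-y_N)=S(\xi_0,\xi_N)$. Together with the equations for $0<j<N$, this says $\partial y=\cR\xi$. Since $(\partial^*\xi)_i=\xi_{i-1}-\xi_i$, the remaining equations say $(\cQ-\ld W)y+\partial^*\xi=0$. If $y_i=\xi_i=0$, then $x_i=0$. Solving \eqref{sys} forwards and backwards, which requires no inversion, gives the zero solution.
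\end{proof}

We call $s(p)=\min_{\ld\in\C}\dim\ker\cL_p(\ld)$ the \emph{defect} of $p$. A number $\ld$ is an \emph{eigenvalue} if $\dim\ker\cL_p(\ld)>s(p)$, and the excess is its \emph{multiplicity}. This is the notion of finite eigenvalue of Do\v sl\'y and Kratz \cite{DK}. It does not depend on $c$, and it is the usual notion when $s(p)=0$. Let $\ell(p)$ be the number of eigenvalues, counted with multiplicity.

Let the columns of $Z$ be a basis of $\ker W$, and set
\begin{equation}\label{iota}
M=\begin{pmatrix}-Z^*\cQ Z&-Z^*\partial^*\\-\partial Z&\cR\end{pmatrix},\qquad
\iota^\pm(p)=\rank W+r^\pm(M).
\end{equation}
Thus $M$ represents the form $-\cH$ on $\ker\cW$, and
\begin{equation}\label{iota+}
\iota^\pm(p)=Nd+r^\pm(\cR)\qquad\text{if }W>0.
\end{equation}
Finally let $\cN=\ker\cH\cap\ker\cW$, and let $\cL^\circ(\ld)$ be the restriction of $\cL_p(\ld)$ to its invariant subspace $\cN^\perp$.

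\begin{lemma}\label{L:count}
We have $s=\dim\cN$ and
\begin{equation}\label{number}
\ell=\iota^-+\iota^++s-L.
\end{equation}
The eigenvalues $\ld_1\le\dots\le\ld_\ell$ are real, and for $\ld\in\R$,
\begin{equation}\label{inertia}
\begin{aligned}
r^+(\cL_p(\ld))&=\iota^--\sharp\{1\le j\le\ell:\ld_j\le\ld\},\\
r^-(\cL_p(\ld))&=L-s-\iota^-+\sharp\{1\le j\le\ell:\ld_j<\ld\}.
\end{aligned}
\end{equation}
Moreover, there are $u_1,\dots,u_\ell\in\cN^\perp$ with $\cL_p(\ld_j)u_j=0$ and $u_i^*\cW u_j=\delta_{ij}$.
\end{lemma}

\begin{proof}
If $\cL_p(\ld)z=0$ and $z^*\cW z=0$, then $z\in\cN$. For non-real $\ld$ the first condition implies the second. Hence $s=\dim\cN$, the eigenvalues are the finitely many zeros of $\det\cL^\circ$, they are real, and $\cW$ is positive definite on $K=\ker\cL^\circ(\ld_*)$ for each eigenvalue $\ld_*$. Kernels belonging to different eigenvalues are $\cW$-orthogonal, which gives the $u_j$.

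For real $\ld$ near $\ld_*$, the block of $\cL^\circ(\ld)$ on the orthogonal complement of $K$ is invertible. Its Schur complement is the form $-(\ld-\ld_*)\cW+O((\ld-\ld_*)^2)$ on $K$. So, as $\ld$ increases through $\ld_*$, exactly $\dim K$ eigenvalues of the matrix $\cL^\circ(\ld)$ pass from positive to negative values.

A subspace on which $\cL_p(\ld)$ is positive definite meets $\ker\cW$ in dimension at most $r^-(M)$. Hence $r^+(\cL_p(\ld))\le\iota^-$. Choose $U\subset\ker\cW$ of dimension $r^-(M)$ on which $\cH$ is positive definite. Then $\cL_p(\ld)$ is positive definite on $\ran\cW\oplus U$ for $\ld\ll0$, so $r^+(\cL_p(\ld))=\iota^-$ for such $\ld$. This proves \eqref{inertia}. In the same way $r^-(\cL_p(\ld))=\iota^+$ for $\ld\gg0$, and \eqref{number} follows.
\end{proof}

If $W>0$, then
\begin{equation}\label{N}
\cN=\{(0,\xi):\xi_0=\dots=\xi_N,\ \cR\xi=0\}.
\end{equation}
On $\cX$ the matrix $R_1$ is invertible, so $s=0$, and \eqref{number} becomes the formula of Shi and Chen \cite{SC}:
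\begin{equation}\label{SC}
\ell=(N-2)d+\rank D.
\end{equation}

\subsection{Properties of the $n$-th eigenvalue}
We extend the numbering by
\[
\ld_n(p)=-\infty\quad(n\le0),\qquad\ld_n(p)=+\infty\quad(n>\ell(p)),
\]
and define the \emph{shifted eigenvalues} on $\cU_c$ by
\[
\Ld_n(p)=\ld_{n+\iota^-(p)}(p),\qquad n\in\Z.
\]

\begin{lemma}\label{L:semi}
The functions $\iota^\pm$ and $\Ld_n$ are lower semicontinuous on $\cU_c$. The functions $s$ and $p\mapsto\Ld_{n+s(p)}(p)$ are upper semicontinuous. In particular, $\Ld_n$ is continuous on each set of constant defect.
\end{lemma}

\begin{proof}
By \eqref{inertia}, for $n\in\Z$ and $\ld\in\R$,
\begin{equation}\label{test}
\begin{aligned}
\Ld_n(p)>\ld&\iff r^+(\cL_p(\ld))>-n,\\
\Ld_{n+s(p)}(p)<\ld&\iff r^-(\cL_p(\ld))\ge L+n.
\end{aligned}
\end{equation}
The conditions on the right are open in $p$. The remaining assertions follow from $\iota^\mp(p)=\max_{\ld\in\R}r^\pm(\cL_p(\ld))$ and the definition of $s$.
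\end{proof}

\subsection{Perturbations that lower the defect}
We first enlarge the class of available perturbations.

\begin{lemma}\label{L:gauge}
Let $\cL_\ep$ be pencils of the form \eqref{pencil}, except that $\partial$ is replaced by
\[
\partial_\ep y=(y_1,\,y_2-C_1y_1,\dots,\,y_N-C_{N-1}y_{N-1},\,-C_Ny_N).
\]
Suppose that $\cL_\ep\to\cL_p$ as $\ep\to0$. Then, for small $\ep$, there are $p_\ep\in\cU_c$ with $p_\ep\to p$ such that $\cL_\ep(\ld)$ is congruent to $\cL_{p_\ep}(\ld)$ by a matrix independent of $\ld$. The lower right blocks of the two pencils are congruent as well.
\end{lemma}

\begin{proof}
Put $F_1=I$ and $F_{i+1}=C_iF_i$, so that $F_i\to I$. Replace $y_i$ by $F_iy_i$ and $\xi_j$ by $(F_{j+1}^*)^{-1}\xi_j$. This turns $\xi^*\partial_\ep y$ into $\xi^*\partial y$. It changes each block of $\cQ$, $W$ and $\cR$ by a congruence tending to the identity. By Lemma \ref{L:chart}, the new blocks, together with the old $R_0$ and $R_N$, define $p_\ep$.
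\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{L:step}
Let $s(p)\ge1$, and let $\nu_n\in\overline\R$ satisfy $\Ld_n(p)\le\nu_n\le\Ld_{n+1}(p)$ for all $n\in\Z$. Write $\ell=\ell(p)$ and $t_j=\nu_{j-\iota^-(p)}$. Assume one of the following:
\begin{enumerate}
\item[(a)] some $(y,\xi)\in\cN$ has $y\ne0$, and $(\kappa^-,\kappa^+)=(0,0)$;
\item[(b)] $W>0$, $t_0=-\infty$, and $(\kappa^-,\kappa^+)=(0,1)$;
\item[(c)] $W>0$, $t_\ell=+\infty$, and $(\kappa^-,\kappa^+)=(1,0)$;
\item[(d)] $W>0$, and $(\kappa^-,\kappa^+)=(1,1)$.
\end{enumerate}
Then there are $p_k\to p$ in $\cU_c$ such that $\Ld_n(p_k)\to\nu_n$ for every $n$, and
\[
s(p_k)=s(p)-1,\qquad r^\pm(\cR(p_k))\le r^\pm(\cR(p))+\kappa^\pm.
\]
\end{lemma}

\begin{proof}
We have $t_0\le\ld_1\le t_1\le\dots\le\ld_\ell\le t_\ell$. By a diagonal argument we may assume that $t_0,\dots,t_\ell$ are finite, except for $t_0$ in case (b) and $t_\ell$ in case (c).

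\smallskip
\textbf{Step 1.} \emph{A rational function.} The function
\[
\chi(\ld)=\sharp\{0\le j\le\ell:t_j\le\ld\}-\sharp\{1\le j\le\ell:\ld_j\le\ld\}
\]
takes only the values $0$ and $1$. Let
\[
\varphi(\ld)=\pm\prod_{t_j\text{ finite}}(t_j-\ld)\Big/\prod_{j=1}^\ell(\ld_j-\ld),
\]
with the minus sign in case (b) only. Away from the $t_j$ and $\ld_j$, the sign of $\varphi$ is $(-1)^\chi$. The order of a pole equals the drop of $\chi$ there. So every pole is simple, with $\varphi<0$ immediately to its left. Hence there are real $\beta_j$ with
\begin{equation}\label{phi}
\varphi(\ld)=\varphi_0(\ld)-\sum_{j=1}^\ell\frac{\beta_j^2}{\ld_j-\ld}.
\end{equation}
Here $\varphi_0=a-\ld$ for some $a\in\R$ in cases (a) and (d), $\varphi_0=-1$ in case (b), and $\varphi_0=1$ in case (c). For $h_1=\sum_j\beta_j\cW u_j$ we have
\begin{equation}\label{h1}
\cL^\circ(\ld)^{-1}h_1=\sum_j\frac{\beta_ju_j}{\ld_j-\ld},\qquad
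h_1^*\cL^\circ(\ld)^{-1}h_1=\sum_j\frac{\beta_j^2}{\ld_j-\ld}.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{A local perturbation.} In case (a), choose $z_0\in\cN$ and a vector $g\in\C^L$, supported in a single block $y_i$, with $g^*z_0=1$. Put $g'=g$. In the other cases use \eqref{N} to choose $z_0=(0,(\zeta,\dots,\zeta))\in\cN$ with $|\zeta|=1$. Let $g$ and $g'$ equal $\zeta$ in the blocks $\xi_1$ and $\xi_0$, respectively, and vanish elsewhere. In all cases $g^*z_0=1$, and $g'^*z=g^*z$ for $z\in\cN$.

By Lemma \ref{L:pencil}, for each $1\le i\le N$ there is $g_i\in\C^L$, supported in the blocks $y_i$ and $\xi_i$, such that $g_i^*z=g^*z$ on $\cN$. Any $f\in\ran\cW$ splits as $\sum_if_i$ with $f_i\in\ran\cW$ supported in the block $y_i$. In particular $f_i\perp\cN$. For such an $f$ and $\theta\ge0$ put
\[
E=\sum_{i=1}^N(f_ig_i^*+g_if_i^*)+\theta(gg^*-g'g'^*),\qquad h=f+\theta(g-g').
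\]
Then
\begin{equation}\label{Ez}
h\perp\cN,\qquad Ez=(g^*z)h\quad\text{for }z\in\cN.
\end{equation}
Let $w=1$ in case (a) and $w=0$ otherwise. For $\alpha\in\R$ and $\ep>0$ define
\[
\cL_\ep(\ld)=\cL_p(\ld)+\ep E+\ep^2(\alpha-w\ld)gg^*.
\]
Lemma \ref{L:gauge} applies to these pencils and yields problems $p_\ep\to p$.

\smallskip
\textbf{Step 3.} \emph{We choose $f,\theta,\alpha$ so that}
\begin{equation}\label{schur}
\alpha-w\ld-h^*\cL^\circ(\ld)^{-1}h=\varphi(\ld).
\end{equation}
In cases (a), (b), (c) take $f=h_1$, $\theta=0$, and $\alpha=a,-1,1$, respectively. Then \eqref{schur} follows from \eqref{phi} and \eqref{h1}.

In case (d) the term $-\ld$ has to come from $h$. Let
\begin{equation}\label{Y}
Y=\{y\in\C^{Nd}:\partial y\in\ran\cR\},\qquad\text{so that}\quad Y^\perp=\partial^*\ker\cR.
\end{equation}
For $\tilde y=(-\zeta,0,\dots,0)$ we have $g-g'=(0,\partial\tilde y)$. Since $0\ne\zeta\in\ker R_1$, we have $\tilde y\notin Y$. Write $\tilde y=y'+y''$ with $y''\in Y$ and $Wy'\in Y^\perp$; then $y'\ne0$. Choose $\xi',\xi''$ with
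\[
\partial y''=\cR\xi'',\qquad Wy'=\partial^*\xi',\qquad\cR\xi'=0.
\]
Put $v=(y',-\xi'')$, $v'=(0,\xi')$ and $h_0=\cH v$. The $\xi$-part of $h_0$ is $\partial\tilde y$. Also $\cH v'=\cW v$ and $\cW v'=0$, so
\[
\cL_p(\ld)(v+\ld v')=h_0\qquad\text{for all }\ld.
\]
It follows that $h_0$ is orthogonal to $\cN$ and to all $u_j$, and that
\[
h_0^*\cL^\circ(\ld)^{-1}h_1=0,\qquad h_0^*\cL^\circ(\ld)^{-1}h_0=v^*\cH v+\ld\,v^*\cW v.
\]
Take $\theta=(v^*\cW v)^{-1/2}$, $\alpha=a+\theta^2v^*\cH v$ and $f=h_1+\theta h_0-\theta(g-g')$. The $\xi$-part of $f$ vanishes and $W>0$, so $f\in\ran\cW$. Now $h=h_1+\theta h_0$, and \eqref{schur} holds.

The perturbation leaves $\cR$ unchanged in case (a). It adds to $\cR$ a positive semidefinite matrix of rank one in case (b), a negative semidefinite one in case (c), and one of each kind in case (d) when $\ep$ is small. This gives the bounds on $r^\pm(\cR(p_\ep))$.

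\smallskip
\textbf{Step 4.} \emph{Passage to the limit.} By \eqref{Ez}, $\cL_\ep(\ld)$ annihilates $\cN'=\{z\in\cN:g^*z=0\}$ for every $\ld$. On the complement $\cN^\perp\oplus\C z_0$ of $\cN'$, take $\ep^{-1}z_0$ as the last basis vector. Again by \eqref{Ez}, the matrix of the form $\cL_\ep(\ld)$ in this basis tends to
\[
\begin{pmatrix}\cL^\circ(\ld)&h\\h^*&\alpha-w\ld\end{pmatrix}.
\]
Fix a real $\ld$ different from all $t_j$ and $\ld_j$. By \eqref{schur}, the limit is congruent to the invertible matrix $\diag(\cL^\circ(\ld),\varphi(\ld))$. Thus for small $\ep$ we have $s(p_\ep)=\dim\cN'=s(p)-1$ and, by \eqref{inertia},
\[
r^+(\cL_{p_\ep}(\ld))=r^+(\cL_p(\ld))+1-\chi(\ld)=\iota^-(p)+1-\sharp\{0\le j\le\ell:t_j\le\ld\}.
\]
By \eqref{test}, for such $\ep$ we have $\Ld_n(p_\ep)>\ld$ if and only if $\nu_n>\ld$. Only finitely many real $\ld$ were excluded, so $\Ld_n(p_\ep)\to\nu_n$.
\end{proof}

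\section{Singularity of the $n$-th eigenvalue}

\subsection{Singularity on the whole space of problems}
We begin with defect zero, which includes every point of $\cX$. For $p\in\cU_c$ and integers $m^\pm\ge0$ define the \emph{area}
\[
\mathcal A_p(m^-,m^+)=\{q\in\cU_c:\iota^\pm(q)-\iota^\pm(p)=m^\pm\}.
\]
We say that the jump $(m^-,m^+)$ \emph{occurs} at $p$ on a set $\mathcal O$ if $p$ is in the closure of $\mathcal O\cap\mathcal A_p(m^-,m^+)$.

\begin{theorem}\label{T:jump}
Let $p\in\cU_c$ and $s(p)=0$. The areas cover a neighborhood of $p$. As $q\to p$ in $\mathcal A_p(m^-,m^+)$, eventually $\ell(q)=\ell(p)+m^-+m^+$, and
\begin{equation}\label{jump}
\ld_n(q)\to\begin{cases}-\infty,&1\le n\le m^-,\\\ld_{n-m^-}(p),&m^-<n\le m^-+\ell(p),\\+\infty,&m^-+\ell(p)<n\le\ell(q).\end{cases}
\end{equation}
In particular, each $\ld_n$ is continuous on each layer $\{s=0,\ \ell=\mathrm{const}\}$. If $W(p)>0$ and $q$ is near $p$, then
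\begin{equation}\label{m}
m^\pm=r^\pm(S(q))-r^\pm(S(p))+\sum_{j=1}^{N-1}\bigl(r^\pm(R_j(q))-r^\pm(R_j(p))\bigr),
\end{equation}
and the sum vanishes if $p\in\cX$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:semi}, near $p$ we have $s=0$ and $\iota^\pm\ge\iota^\pm(p)$, and the $\Ld_n$ are continuous. The value of $\ell(q)$ follows from \eqref{number}. In the given area,
\[
\ld_n(q)=\Ld_{n-m^--\iota^-(p)}(q)\to\Ld_{n-m^--\iota^-(p)}(p)=\ld_{n-m^-}(p),
\]
which is \eqref{jump}. On a layer $m^-=m^+=0$. Formula \eqref{m} follows from \eqref{iota+}.
\end{proof}

Now let the defect be arbitrary. For $0\le b\le(N+1)d$ put
\[
\cX_b=\{q\in\cX\cap\cU_c:r^-(\cR(q))=b\},\qquad\cG_b=\{q\in\cX_b:\det S(q)\ne0\}.
\]
The sets $\cX_b$ partition $\cX\cap\cU_c$, and $\cG_b$ consists of the problems in $\cX_b$ with $Nd$ eigenvalues. A point $p\in\cU_c$ is in the closure of $\cX_b$, or of $\cG_b$, if and only if
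\begin{equation}\label{b}
r^-(\cR(p))\le b\quad\text{and}\quad r^+(\cR(p))\le(N+1)d-b.
\end{equation}
Necessity follows from semicontinuity. For sufficiency, Lemma \ref{L:chart} lets us move the zero eigenvalues of $S,R_0,\dots,R_N$ to either side, and replace $W$ by $W+\ep I$.

We can now state the main result.

\begin{theorem}\label{T:main}
Let $p$ be any point of $\overline\cX$, say $p\in\cU_c$, and let $b$ satisfy \eqref{b}. Put $s=s(p)$ and $m=Nd+b-\iota^-(p)$. For $(\mu_1,\dots,\mu_{Nd})\in\overline\R^{\,Nd}$ the following are equivalent.
\begin{enumerate}
\item There are $q_k\in\cX_b$ with $q_k\to p$ and $\ld_n(q_k)\to\mu_n$ for $1\le n\le Nd$.
\item There is such a sequence in $\cG_b$.
\item We have $\mu_1\le\dots\le\mu_{Nd}$ and
\[
\ld_{n-m}(p)\le\mu_n\le\ld_{n-m+s}(p),\qquad1\le n\le Nd.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
On $\cX_b$ the defect is zero and $\ld_n=\Ld_{n-Nd-b}$, while $\Ld_{n-Nd-b}(p)=\ld_{n-m}(p)$. Hence (1) implies (3) by Lemma \ref{L:semi}. Clearly (2) implies (1).

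To prove that (3) implies (2), we shift the indices. Let $\mathcal T$ be the set of non-decreasing sequences $(\mu_n)_{n\in\Z}$ in $\overline\R$ such that $\mu_n=-\infty$ for $n\le-Nd-b$ and $\mu_n=+\infty$ for $n>-b$. For $p$ satisfying \eqref{b}, let $\Sigma(p)\subset\mathcal T$ be the set of limits of $(\Ld_n(q_k))_n$ along sequences $q_k\to p$ in $\cG_b$. Let
\[
\Pi(p)=\{\mu\in\mathcal T:\Ld_n(p)\le\mu_n\le\Ld_{n+s(p)}(p)\text{ for all }n\in\Z\}.
\]
By compactness and Lemma \ref{L:semi}, $\emptyset\ne\Sigma(p)\subset\Pi(p)$. In particular, the inequalities with $n\le-Nd-b$ or $n>-b$ hold for every $\mu\in\mathcal T$. So it suffices to prove $\Pi(p)\subset\Sigma(p)$.

\smallskip
\textbf{Step 1.} \emph{Suppose that $p_k\to p$, each $p_k$ satisfies \eqref{b}, and $\Sigma(p_k)=\Pi(p_k)$. If $\mu\in\mathcal T$ and
\begin{equation}\label{approx}
\limsup_k\Ld_n(p_k)\le\mu_n\le\liminf_k\Ld_{n+s(p_k)}(p_k)\qquad(n\in\Z),
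\end{equation}
then $\mu\in\Sigma(p)$.}

Let $\mu^k_n$ be the median of $\Ld_n(p_k)$, $\mu_n$ and $\Ld_{n+s(p_k)}(p_k)$. Then $\mu^k\in\Pi(p_k)=\Sigma(p_k)$, and $\mu^k\to\mu$ by \eqref{approx}. A diagonal sequence gives the claim.

\smallskip
\textbf{Step 2.} \emph{Induction on $s=s(p)$.} If $s=0$, then $\Pi(p)$ is a single point and we are done. Let $s\ge1$ and $\mu\in\Pi(p)$, and put $\nu_n=\min\{\mu_n,\Ld_{n+1}(p)\}$. Then
\begin{equation}\label{nu}
\Ld_n(p)\le\nu_n\le\Ld_{n+1}(p),\qquad\nu_n\le\mu_n\le\nu_{n+s-1}.
\end{equation}
Any sequence $p_k$ supplied by Lemma \ref{L:step} for this $\nu$ has defect $s-1$ and satisfies \eqref{approx}. If it also satisfies \eqref{b} for large $k$, then $\mu\in\Sigma(p)$ by the induction hypothesis and Step 1. We distinguish three cases.

\emph{Case 1: some $(y,\xi)\in\cN$ has $y\ne0$.} Use (a), which preserves \eqref{b}.

\emph{Case 2: $W>0$.} If both inequalities in \eqref{b} are strict, use (d).

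If $r^-(\cR(p))=b$, then $\iota^-(p)=Nd+b$, and \eqref{nu} gives $t_0\le\mu_{-Nd-b}=-\infty$. So (b) applies. By semicontinuity $r^-(\cR(p_k))=b$ for large $k$, which implies \eqref{b}.

If $r^+(\cR(p))=(N+1)d-b$, then $\iota^+(p)=L-b$, and $\ell-\iota^-(p)=s-b$ by \eqref{number}. Now \eqref{nu} gives $t_\ell=\nu_{s-b}\ge\mu_{1-b}=+\infty$. So (c) applies, and \eqref{b} is preserved in the same way.

\emph{Case 3: $W$ is singular and every $(y,\xi)\in\cN$ has $y=0$.} Here we let $p_k$ be $p$ with $W$ replaced by $W+k^{-1}I$. This changes neither $\cN$ nor $\cR$. Hence $\Sigma(p_k)=\Pi(p_k)$ by Case 2, and $\Ld_n(p_k)\to\Ld_n(p)$ by Lemma \ref{L:semi}. Step 1 applies again.
\end{proof}

\begin{corollary}\label{C:cluster}
Let $p\in\cU_c$, $m_0=Nd+r^-(\cR(p))-\iota^-(p)$ and $1\le n\le Nd$. The set of limit values of $\ld_n(q)$ as $q\to p$ in $\cX$ is
\[
\bigcup_{m=m_0}^{m_0+r^0(\cR(p))}\bigl[\ld_{n-m}(p),\,\ld_{n-m+s(p)}(p)\bigr].
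\]
\end{corollary}

\begin{proof}
These are the values of $m$ allowed by \eqref{b}. Given $t$ in one of the intervals, let $\mu_j$ be the median of $\ld_{j-m}(p)$, $t$ and $\ld_{j-m+s(p)}(p)$. This sequence satisfies (3) of Theorem \ref{T:main}, and $\mu_n=t$. The opposite inclusion follows by passing to a subsequence in one $\cX_b$ along which all the eigenvalues converge.
\end{proof}

\subsection{Singularity on the boundary conditions}
No sign condition on $P_0$ is needed in the following result.

\begin{theorem}\label{T:bc}
Let $p=(\omega,\mathbf A)\in\cX$ and $k=2d-\rank D$. The following hold both on $\{\omega\}\times\cB$ and on $\cX$.
\begin{enumerate}
\item Formula \eqref{jump} holds with $m^\pm=r^\pm(S(q))-r^\pm(S(p))$.
\item The jump $(m^-,m^+)$ occurs at $p$ if and only if $m^-+m^+\le k$.
\item The function $\ld_n$ is continuous at $p$ if and only if $\ld_{n-k}(p)=\ld_n(p)$. The singular set is $\{\det D=0\}$.
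\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Theorem \ref{T:jump}. We have $r^0(S(p))=k$, and by Lemma \ref{L:chart} the matrix $S$ can be varied freely with $\omega$ fixed. This gives (2). So the limit values of $\ld_n$ are $\ld_{n-k}(p),\dots,\ld_n(p)$. If $k>0$, one limit value of $\ld_1$ is $-\infty$. This proves (3).
\end{proof}

\subsection{Singularity on the Sturm--Liouville equations}
Fix an arbitrary $\mathbf A\in\cB$ and a representative $(A,B)$. We regard $D$ and $G$ in \eqref{DG} as functions of $\omega\in\Omega_N$, and put
\[
\rho(\omega)=\rank(A_1,B_1,B_2)-\rank D(\omega).
\]

\begin{theorem}\label{T:eq}
The following hold on $\Omega_N\times\{\mathbf A\}$.
\begin{enumerate}
\item As $\omega'\to\omega$, formula \eqref{jump} holds with $m^\pm=r^\pm(G(\omega'))-r^\pm(G(\omega))$.
\item The jump $(m^-,m^+)$ occurs at $\omega$ if and only if $m^-+m^+\le\rho(\omega)$.
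\item The function $\ld_n$ is continuous at $\omega$ if and only if $\ld_{n-\rho(\omega)}(\omega)=\ld_n(\omega)$. The singular set is $\{\rho>0\}$.
\item The largest jump is
\[
\max_{\omega\in\Omega_N}\rho(\omega)=\min\{\rank(A_1,B_2),\,\rank(B_1,B_2)\}-\rank B_2.
\]
In particular, there is no singular equation if and only if $\ran A_1\subset\ran B_2$ or $\ran B_1\subset\ran B_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) With $T=A+cD$ we have $A=T(I-cS)$ and $D=TS$, so $G=T(S-cS^2)T^*$. We compare the signs of $\tau$ and $\tau(1-c\tau)$ for the eigenvalues $\tau$ of $S$, as $\omega'$ moves near $\omega$. For eigenvalues near $0$ the two signs agree. If $c\ne0$, the multiplicity of $1/c$ is the constant $\dim\ker A$, so eigenvalues near $1/c$ stay equal to $1/c$. For all other eigenvalues both signs stay constant. Hence $r^\pm(G)$ and $r^\pm(S)$ have the same increments, and Theorem \ref{T:jump} applies.

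(2) Since $\ran(A_1,D)=\ran(A_1,B)$ for every equation, \eqref{SC} gives
\[
m^-+m^+=\rank D(\omega')-\rank D(\omega)\le\rho(\omega).
\]
The same identity of ranges gives
\begin{equation}\label{rho}
\dim A_1^*(\ker D^*)=\dim\ker D^*-\dim\ker(A_1,D)^*=\rho.
\end{equation}
Choose $\eta_1,\dots,\eta_\rho\in\ker D^*$ such that the vectors $v_j=A_1^*\eta_j$ are orthonormal, and put $g_j=A_1v_j$. Then $G\eta_i=0$ and $g_j^*\eta_i=\delta_{ij}$. Replace $R_0$ by $R_0+\sum_jt_jv_jv_j^*$ with small real $t_j$. The matrix $G$ becomes $G'=G+\sum_jt_jg_jg_j^*$. Every vector is uniquely of the form $\eta=\sum_ja_j\eta_j+\eta'$ with $\eta'\perp g_1,\dots,g_\rho$, and
\[
\eta^*G'\eta=\sum_jt_j|a_j|^2+\eta'^*G\eta'.
\]
Thus $m^+$ and $m^-$ are the numbers of positive and negative $t_j$, which we may prescribe.

(3) This follows from (2) as in Theorem \ref{T:bc}.

(4) Let $\mathcal K=\{(A_1^*\eta,-B_1^*\eta):\eta\in\ker B_2^*\}$, and let $V_1,V_2\subset\C^d$ be its two coordinate projections. Then
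\[
\dim V_1=\rank(A_1,B_2)-\rank B_2,\qquad\dim V_2=\rank(B_1,B_2)-\rank B_2.
\]
By \eqref{rho}, $\rho=\dim\{x:(x,R_0x)\in\mathcal K\}$. As $R_0$ is invertible, $\rho\le\min\{\dim V_1,\dim V_2\}$.

To attain this bound we describe $\mathcal K$. If $w\perp V_1$, then $A_1w\perp\ker B_2^*$, so $A_1w+B_2x=0$ for some $x$. By \eqref{sa}, $\ker(A,B)=\{(-B^*\eta,A^*\eta):\eta\in\C^{2d}\}$. Hence $(w,0)=-B^*\eta$ and $(0,x)=A^*\eta$ for some $\eta$, and so $(0,w)\in\mathcal K$. Also \eqref{sa} gives $x^*w'=w^*x'$ for all $(x,w),(x',w')\in\mathcal K$. Therefore
\[
\mathcal K=\{(x,T_0x+w):x\in V_1,\ w\in V_1^\perp\}
\]
for a Hermitian operator $T_0$ on $V_1$, and $V_2=\ran T_0\oplus V_1^\perp$.

Let $e=\min\{\dim\ker T_0,\dim V_1^\perp\}$. Define $R_0$ to equal $T_0$ on $\ran T_0$, to interchange $e$ orthonormal vectors of $\ker T_0$ with $e$ orthonormal vectors of $V_1^\perp$, and to be the identity on the remaining orthogonal complement. Then $R_0$ is Hermitian and invertible, and $\rho\ge\rank T_0+e=\min\{\dim V_1,\dim V_2\}$.
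\end{proof}

\subsection{Rates of divergence}
If $W>0$, the eigenvalues of a problem are, with multiplicities, those of the form
\begin{equation}\label{form}
\mathfrak h(y)=y^*\cQ y+(\partial y)^*\cR^\dagger\partial y\quad\text{on }Y,\qquad\text{relative to }y^*Wy,
\end{equation}
with $Y$ as in \eqref{Y}. Indeed, $\partial y=\cR\xi$ means $y\in Y$ and $\xi\in\cR^\dagger\partial y+\ker\cR$. Since $\partial^*\ker\cR=Y^\perp$, the map $(y,\xi)\mapsto y$ sends $\ker\cL(\ld)$ onto the $\ld$-eigenspace of \eqref{form}, with kernel $\cN$.

Let $W(p)>0$ and $s(p)=0$, and let $q\in\mathcal A_p(m^-,m^+)$ be near $p$. Let $V$ be the spectral subspace of $\cR(q)$ for its $r^0(\cR(p))$ eigenvalues near zero. On $V$ consider the two forms
\begin{equation}\label{small}
\xi^*\cR(q)\xi\qquad\text{and}\qquad\xi^*\partial\,W(q)^{-1}\partial^*\xi.
\end{equation}
The second is positive definite at $q=p$ by \eqref{N}, hence also nearby. Relative to it, the first has $m^-$ negative and $m^+$ positive eigenvalues. Denote their reciprocals by $\vartheta_1\le\dots\le\vartheta_{m^-+m^+}$. When $p\in\cX$, the space $V$ is a spectral subspace of $S(q)$, and the forms \eqref{small} are simply $S(q)$ and $\diag(W_1^{-1},W_N^{-1})$.

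\begin{theorem}\label{T:rate}
Let $W(p)>0$ and $s(p)=0$. Uniformly for $q$ near $p$,
\[
\begin{aligned}
\ld_n(q)&=\vartheta_n+O(1),&&1\le n\le m^-,\\
\ld_{\ell(p)+n}(q)&=\vartheta_n+O(1),&&m^-<n\le m^-+m^+.
\end{aligned}
\]
\end{theorem}

\begin{proof}
All matrices are taken at $q$. Let $\pi$ be the orthogonal projection onto $V$, and let $\mathfrak h_0(y)=(\partial y)^*\cR^\dagger\pi\,\partial y$ on $Y$. This form has rank at most $m^-+m^+$, and $|\mathfrak h(y)-\mathfrak h_0(y)|\le Cy^*Wy$ with $C$ independent of $q$.

Let $\xi\in V$ be an eigenvector of \eqref{small} belonging to $1/\vartheta_n$, and put $y=W^{-1}\partial^*\xi$. Then $\pi\partial y=\vartheta_n\cR\xi$. Since $V^\perp\subset\ran\cR$, we get $y\in Y$. For every $y'\in Y$,
\[
(\partial y')^*\cR^\dagger\pi\,\partial y=\vartheta_n(\partial y')^*\xi=\vartheta_n\,y'^*Wy.
\]
The map $\xi\mapsto y$ is injective on $V$. So the eigenvalues of $\mathfrak h_0$ are the $\vartheta_n$ together with $0$, the latter with multiplicity $\ell(q)-m^--m^+=\ell(p)$. The min-max principle completes the proof.
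\end{proof}

The bounded term can be identified too. For $N=2$ the form \eqref{form} already has size at most $2d$, so let $N\ge3$. Consider a problem with $W>0$ and $R_1,\dots,R_{N-1}$ invertible, for instance any problem in $\cX$. Let $\delta_-$ and $\delta_+$ be the least and greatest eigenvalues of the equations \eqref{eq}, $2\le i\le N-1$, with $y_1=y_N=0$. Put
\[
\gamma^2=\|W_2^{-1/2}P_1W_1^{-1/2}\|^2+\|W_{N-1}^{-1/2}P_{N-1}W_N^{-1/2}\|^2.
\]
These numbers depend continuously on the equation, and they do not involve $R_0$ or $\mathbf A$.

\begin{theorem}\label{T:fine}
Let $r=\rank D$. Counted by nullity, there are exactly $r$ numbers $\sigma_1\le\dots\le\sigma_r$ at which the $2d\times2d$ matrix
\begin{equation}\label{end}
A+D\diag(P_1+Q_1-\sigma W_1,\ P_{N-1}+Q_N-\sigma W_N)
\end{equation}
is singular. Let $1\le n\le\ell$. If $\ld_n<\delta_-$, then $n\le r$ and
\[
0\le\sigma_n-\ld_n\le\frac{\gamma^2}{\delta_--\ld_n}.
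\]
If $\ld_{\ell+1-n}>\delta_+$, then $n\le r$ and
\[
0\le\ld_{\ell+1-n}-\sigma_{r+1-n}\le\frac{\gamma^2}{\ld_{\ell+1-n}-\delta_+}.
\]
Thus every divergent eigenvalue $\ld$ equals the corresponding root of \eqref{end} up to $O(1/|\ld|)$. Both upper bounds can be attained along divergent branches.
\end{theorem}

\begin{proof}
Write $e=(y_1,-y_N)$. Then $Y=\{y:e\in\ran S\}$ is the $W$-orthogonal sum of
\[
Y_1=\{y\in Y:y_2=\dots=y_{N-1}=0\},\qquad Y_2=\{y:e=0\},
\]
and $\dim Y_1=r$. Let $H(\sigma)$ be the block diagonal matrix in \eqref{end}. On $Y_1$,
\[
\mathfrak h(y)-\sigma y^*Wy=e^*(H(\sigma)+S^\dagger-cI)e.
\]
The kernel of this form is given by $(I-cS+SH(\sigma))e=0$, an equation which itself forces $e\in\ran S$. Multiplying by $A+cD$, we see that the $\sigma_n$ are the eigenvalues of $\mathfrak h$ on $Y_1$.

The rest is the standard argument for quadratic residual bounds; compare \cite{LL}. In $W$-orthonormal bases of $Y_1$ and $Y_2$, the form $\mathfrak h$ has the matrix $\left(\begin{smallmatrix}K&C^*\\C&J\end{smallmatrix}\right)$ with $\delta_-\le J\le\delta_+$. The block $C$ comes from $-y_2^*P_1y_1-y_{N-1}^*P_{N-1}y_N$, so $\|C\|\le\gamma$.

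Let $\ld=\ld_n<\delta_-$. The Schur complement $K-\ld-C^*(J-\ld)^{-1}C$ has the same negative index and nullity as $\mathfrak h-\ld W$. So $n\le r$, and its $n$-th eigenvalue is zero. Since
\[
0\le C^*(J-\ld)^{-1}C\le\gamma^2/(\delta_--\ld),
\]
the min-max principle gives the first estimate. Applying it to $-\mathfrak h$ gives the second.

For sharpness take $d=1$, $N=3$, $P_j=W_i=1$, $Q_i=0$, $c=0$ and $S=\frac t2\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ with $t\ne0$. Then $\sigma_1=1+1/t$, $\delta_\pm=2$ and $\gamma^2=2$. The two eigenvalues solve $(\sigma_1-\ld)(2-\ld)=2$, so equality holds in both bounds. One of them diverges as $t\to0^\pm$.
\end{proof}

\section{Applications to Sturm--Liouville problems of Atkinson type}

Fix points $a_1<b_1<\dots<a_N<b_N$, and consider on $[a_1,b_N]$ the problem
\begin{equation}\label{atk}
u'=\hat Rv,\quad v'=(\hat Q-\ld\hat W)u,\qquad
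A\begin{pmatrix}-u(a_1)\\u(b_N)\end{pmatrix}+B\begin{pmatrix}v(a_1)\\v(b_N)\end{pmatrix}=0.
\end{equation}
This is $-(\hat Pu')'+\hat Qu=\ld\hat Wu$ with $\hat R=\hat P^{-1}$. The coefficients are integrable and Hermitian, $\hat R=0$ on each $[a_i,b_i]$, and $\hat Q=\hat W=0$ on each $[b_j,a_{j+1}]$. Put
\begin{equation}\label{int}
Q_i=\int_{a_i}^{b_i}\hat Q,\quad W_i=\int_{a_i}^{b_i}\hat W,\quad R_j=\int_{b_j}^{a_{j+1}}\hat R\ \ (0<j<N),\quad R_0=R_N=0.
\end{equation}
Let $\hat\Omega$ be the set of such equations with all $W_i\ge0$, in the $L^1$ topology. The class studied in \cite{RZ} is the subset $\hat\Omega_0$ where $W>0$ and $R_1,\dots,R_{N-1}$ are invertible.

We pass to a discrete problem as in \cite{KVZ,RZ}, except that we take $R_0=R_N=0$. A solution of \eqref{atk} has a constant value $u=y_i$ on $[a_i,b_i]$ and a constant value $v=x_j$ on $[b_j,a_{j+1}]$. Put $x_0=v(a_1)$, $x_N=v(b_N)$, $y_0=y_1$ and $y_{N+1}=y_N$. Integration over the subintervals gives a linear bijection between the solutions of \eqref{atk} and those of \eqref{sys} with coefficients \eqref{int}. So the defect, the eigenvalues and their multiplicities are the same. Since $R_0=0$, we have $D=B$.

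\begin{theorem}\label{T:atk}
\begin{enumerate}
\item Theorems \ref{T:jump}, \ref{T:main}, \ref{T:rate} and \ref{T:fine} hold for \eqref{atk}, with $\hat\Omega\times\cB$ and $\hat\Omega_0\times\cB$ in place of $\overline\cX$ and $\cX$, and with $S=(A+cB)^{-1}B$.
\item On $\hat\Omega_0\times\cB$, the jump numbers $m^\pm$ are the increments of $r^\pm((A+cB)^{-1}B)$, and the singular set is $\{\det B=0\}$.
\item Fix $\mathbf A$. At an equation with $W>0$ and defect zero, the jump $(m^-,m^+)$ occurs on $\hat\Omega\times\{\mathbf A\}$ if and only if $m^-+m^+\le\sum_{j=1}^{N-1}r^0(R_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map \eqref{int} is continuous, so all the limit relations and estimates carry over. It remains to realize approximating sequences. Let $p$ be the image of a problem \eqref{atk}, and let $q_k\to p$ in $\cU_c$. In the coordinates of Lemma \ref{L:chart}, the pencil does not involve $R_0$ or $R_N$. We may therefore reset these to zero in $q_k$, keeping $S$. Adding constant matrices that tend to zero to $\hat R,\hat Q,\hat W$ on the appropriate subintervals gives problems \eqref{atk} that converge to the given one and have the same pencils as the $q_k$. This proves (1).

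Parts (2) and (3) follow from \eqref{m}. In (2) the sum vanishes and $S$ can be varied freely. In (3) $S$ is constant and $R_1,\dots,R_{N-1}$ can be varied freely.
\end{proof}

\section{Conclusions and comparisons}

(i) \emph{Boundary conditions.} Theorem \ref{T:bc} extends \cite[Theorem 4.4]{RZ} to every invertible $P_0$ and to simultaneous variation of the equation. The matrices $S^D_K$ and $S^A_K$ of \cite{RZ} are replaced by the single matrix \eqref{S}. The discrete and Atkinson singular sets are the same set $\{\det D=0\}$, taken at invertible $R_0$ and at $R_0=0$. For $d=1$, a corresponding limit relation with the continuous case was noted in \cite{ZS}.

(ii) \emph{Equations.} The assumption of \cite[Theorem 4.9]{RZ} says that, for a chart representative, the leading $d\times d$ block of $(A_1,B_2)$ and its Schur complement are invertible. Theorem \ref{T:eq} needs no assumption, but the description of the singular set changes. An equation is singular when it has fewer eigenvalues than the maximum for the given boundary condition, and this maximum may be less than $Nd$. Theorem \ref{T:atk}(3) shows that the continuity statement \cite[Proposition 5.4]{RZ} depends on the invertibility of the $R_j$.

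(iii) \emph{Scope.} Theorem \ref{T:main} covers every point of $\overline\cX$; its realization part perturbs both the equation and the boundary condition. The rates in Subsection 4.4 cover every point of $\cX$. We give no rate when the limit problem has a singular weight or positive defect.

We end with four examples not covered by \cite{RZ}.

(1) For $y_0=y_N=0$ we have $A=I$, $B=0$ and $\rho\equiv0$. Every equation has only $(N-1)d$ eigenvalues, yet none is singular.

(2) Let $d=2$, $A=\diag(1,0,0,0)$ and $B=\diag(0,1,1,1)$. Then $\det(A_1,B_2)=0$ and $G=\diag(t,0,0,0)$, where $t=(P_0^{-1})_{11}$. The singular equations are those with $t=0$, and all of them have indefinite $P_0$. For $c=1$ we get $S=\diag(t/(1+t),1,1,1)$. Near a singular equation exactly one eigenvalue diverges, and by Theorem \ref{T:rate} it equals $(W_1^{-1})_{11}/t+O(1)$.

(3) Let $d=1$, $N=2$, $A=0$, $B=I$, $P_j=1$, $Q_i=-1$ and $W=\diag(1,t)$. The eigenvalues are $\pm t^{-1/2}$. At $t=0$ we have $s=\ell=0$ and the jump is $(1,1)$. So a degenerating weight can produce a square-root rate.

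(4) Let $d=1$, $N=2$, $R_j=Q_i=0$ and $W_i=1$, with the periodic condition $y_0=y_2$, $x_0=x_2$. This is a ring of two merged beads. Here $s=\ell=1$, $\ld_1=0$, and $m\in\{0,1,2\}$. By Theorem \ref{T:main}, the limits of $(\ld_1,\ld_2)$ along the three areas fill, respectively,
\[
[0,+\infty]\times\{+\infty\},\qquad[-\infty,0]\times[0,+\infty],\qquad\{-\infty\}\times[-\infty,0].
\]
In the second area, the eigenvalue $0$ of the limit problem need not be approximated at all.

\end{document}
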